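\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\ran}{ran}
\def\Re{{\rm Re}\,}
\def\Im{{\rm Im}\,}
\def\Int{{\rm Int}\,}
\def\e{\varepsilon}
\def\cR{\mathcal R}
\def\cU{\mathcal U}
\def\wh{\widehat}

\begin{document}
\title[Operator functions and Blaschke-type conditions]
{Regular compressions and diagonals of operator functions under Blaschke-type conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Blaschke-type theorem on diagonals and Bourin's pinching theorem hold for operators depending on a parameter, answering questions of M\"uller and Tomilov. The resulting bases are as regular as the data, from continuous to real-analytic. For scalar diagonals the parameter space is arbitrary, and if it is finite-dimensional, then weak continuity of the operator function suffices. If the diagonal stays away from the boundary of the essential numerical range, then the whole change of basis is regular in the operator norm. Examples show that the assumptions are sharp.
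\end{abstract}

\maketitle

\section{Introduction}

Let $H$ be an infinite-dimensional separable Hilbert space and $A\in L(H)$. A sequence $(d_n)_{n=1}^\infty$ is a diagonal of $A$ if $d_n=\langle Av_n,v_n\rangle$ for some orthonormal basis $(v_n)_{n=1}^\infty$. An operator $D$ is a compression of $A$ if $D=V^*AV$ for an isometry $V$. Kadison \cite{Kadison} described the diagonals of projections. For general $A$ the basic tool is the essential numerical range $W_e(A)$. Herrero \cite{Herrero} realized as a diagonal every sequence in $\Int W_e(A)$ with a limit point in $\Int W_e(A)$. Bourin \cite{Bourin} showed that if $W_e(A)$ contains the unit disc, then any operators $D_n$ with $\sup_n\|D_n\|<1$ form a block diagonal, or pinching, of $A$. M\"uller and Tomilov \cite{MT19} weakened these two assumptions to the Blaschke-type conditions
\begin{equation}\label{scalarB}
d_n\in\Int W_e(A),\qquad \sum_{n=1}^\infty\dist(d_n,\partial W_e(A))=\infty,
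\end{equation}
and $\|D_n\|<1$, $\sum_n(1-\|D_n\|)=\infty$, respectively.

Less is known when the data depend on a parameter. Bownik and Szyszkowski \cite{BS} proved a measurable version of Kadison's theorem, and Tam \cite{Tam} lifted semialgebraic paths of diagonals of Hermitian matrices. The work closest to ours is \cite{MT}, whose main results are as follows.

\begin{theorem}[{\cite[Theorems 1.2 and 1.4]{MT}}]\label{old}
Let $A:[0,1]\to L(H)$ be norm continuous.
\begin{itemize}
\item[(i)] Let $D:[0,1]\to L(K)$ be norm continuous, $0\in\Int W_e(A(t))$ for all $t$, and $\max_t\|D(t)\|<\min_t\dist(0,\partial W_e(A(t)))$. Then $V^*AV=D$ for a norm continuous isometry-valued function $V$.
\item[(ii)] Let $d_n\in C([0,1])$, $d_n(t)\in\Int W_e(A(t))$ and
\[
\inf_{n,t}\dist(d_n(t),\partial W_e(A(t)))>0.
\]
Then there are continuous $v_n:[0,1]\to H$ such that, for each $t$, $(v_n(t))$ is an orthonormal basis in which $A(t)$ has diagonal $(d_n(t))$. If $(d_n)$ is equicontinuous, then $(v_n)$ can be chosen equicontinuous.
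\end{itemize}
\end{theorem}

Smooth compressions were obtained in \cite[Theorem 1.3]{MT} for constant $A$ and scalar $D$, and announced in \cite[Remark 5.2]{MT} for constant $A$ and operator-valued $D$. The authors left open whether their theorems hold under Blaschke-type conditions, whether Bourin's theorem has a time-dependent version, and whether $[0,1]$ can be replaced by a compact metric space. We settle all three questions.

We work with tuples $A=(A_1,\dots,A_m)\in L_s(H)^m$ of selfadjoint operators, normed by $\|A\|=\max_j\|A_j\|$. A single operator is identified with the pair $(\Re A,\Im A)$. Call a map on $L(H)$ \emph{singular} if it vanishes on the compact operators. For a separable Hilbert space $K$, the essential matricial range of $A$ (see \cite{LLPS,LPP} for $\dim K<\infty$) is
\[
W_e^K(A)=\{\varphi(A):\ \varphi:L(H)\to L(K)\text{ is singular and u.c.p.}\},
\]
where u.c.p.\ stands for unital completely positive. For $D\in L_s(K)^m$ put
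\[
\delta(A,D)=\dist\bigl(D,\ L_s(K)^m\setminus W_e^K(A)\bigr).
\]
Since $W_e^{\mathbb C}(A)=W_e(A)$, for scalar $d$ the number $\delta(A,d)$ is comparable to the Euclidean distance from $d$ to the complement of $W_e(A)$. For single operators we also have (Remark \ref{optimal})
\begin{equation}\label{disc}
\delta(A,D)\ge (r-\|D\|)/2\qquad\text{if } W_e(A)\supset\{z:|z|<r\}.
\end{equation}

Throughout, $\cR$ denotes one of the following classes of maps from a space $\Omega$ to Banach spaces:
\begin{itemize}
\item continuous maps, or locally H\"older maps of a fixed exponent in $(0,1]$, on an arbitrary metric space $\Omega$;
\item $C^r$-maps, $r\in\mathbb N\cup\{\infty,\omega\}$, on an interval or on a finite-dimensional second countable $C^r$-manifold $\Omega$. Here $C^\omega$ means real-analytic.
\end{itemize}
Spaces of operators carry the operator norm unless stated otherwise. Our first result contains Theorem \ref{old}(i) and the smooth compressions mentioned above.

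\begin{theorem}\label{compr}
Let $A:\Omega\to L_s(H)^m$ and $D:\Omega\to L_s(K)^m$ be of class $\cR$, and let $D(t)\in\Int W_e^K(A(t))$ for all $t\in\Omega$. Then there is an isometry-valued $V:\Omega\to L(K,H)$ of class $\cR$ such that $V^*AV=D$.
\end{theorem}

Let $D_n\in L_s(K_n)^m$, $n\in\mathbb N$. A \emph{realization} of $(D_n)$ in $A$ is a sequence of isometries $V_n:K_n\to H$ such that
\[
H=\bigoplus_{n=1}^\infty\ran V_n\qquad\text{and}\qquad V_n^*AV_n=D_n,\quad n\in\mathbb N.
\]
We identify it with the unitary operator $U:\bigoplus_nK_n\to H$ given by $U|_{K_n}=V_n$. If all $K_n=\mathbb C$, this is an orthonormal basis producing the prescribed diagonal. The following is our main theorem.

\begin{theorem}\label{main}
Let $A:\Omega\to L_s(H)^m$ and $D_n:\Omega\to L_s(K_n)^m$, $n\in\mathbb N$, be of class $\cR$. Suppose that for every $t\in\Omega$,
\begin{equation}\label{B}
\delta(A(t),D_n(t))>0\quad(n\in\mathbb N),\qquad \sum_{n=1}^\infty\delta(A(t),D_n(t))=\infty.
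\end{equation}
Assume that either all $K_n$ are finite-dimensional or $A(\Omega)$ is separable. Then there are $V_n:\Omega\to L(K_n,H)$ of class $\cR$ such that $(V_n(t))$ is a realization of $(D_n(t))$ in $A(t)$ for every $t\in\Omega$.
\end{theorem}

No uniformity in $t$ is required, and $A(\Omega)$ is separable whenever $\Omega$ is a compact metric space or a manifold. By \eqref{disc}, Theorem \ref{main} includes the time-dependent forms of Bourin's theorem and of its Blaschke-type extension. Taking the set of all admissible data as $\Omega$ gives the next statement, which covers every topological parameter space at once.

\begin{corollary}
Let $\mathcal B\subset L(H)\times\mathbb C^{\mathbb N}$ be the set of pairs $(A,d)$ satisfying \eqref{scalarB}, with the product topology. There are continuous maps $v_n:\mathcal B\to H$ such that $(v_n(A,d))_{n=1}^\infty$ is always an orthonormal basis in which $A$ has diagonal $d$.
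\end{corollary}

Under an assumption uniform in $n$, the equicontinuity in Theorem \ref{old}(ii) can be upgraded to regularity of the whole unitary operator.

\begin{theorem}\label{unitary}
Let $K=\bigoplus_{n=1}^\infty K_n$, and let $A:\Omega\to L_s(H)^m$ and $D=\bigoplus_nD_n:\Omega\to L_s(K)^m$ be of class $\cR$. Suppose that $\inf_n\delta(A(t),D_n(t))>0$ for every $t\in\Omega$. Then there is $U:\Omega\to L(K,H)$ of class $\cR$ such that each $U(t)$ is a unitary operator realizing $(D_n(t))$ in $A(t)$.
\end{theorem}

On $[0,1]$, and on every other finite-dimensional space, norm continuity of $A$ can be dispensed with, although $W_e(A(t))$ may then be discontinuous in $t$.

\begin{theorem}\label{weak}
Let $\Omega$ be a metric space of finite covering dimension, and let all $K_n$ be finite-dimensional. Let $A:\Omega\to L_s(H)^m$ be continuous in the weak operator topology, and let $D_n:\Omega\to L_s(K_n)^m$ be continuous and satisfy \eqref{B}. Then there are continuous $V_n:\Omega\to L(K_n,H)$ realizing $(D_n(t))$ in $A(t)$ for all $t$. Moreover, any such sequence given on a closed subset of $\Omega$ extends to one on $\Omega$.
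\end{theorem}

Section \ref{self} shows that none of the following can be omitted: either part of \eqref{B}, the alternative in Theorem \ref{main}, the positivity of the infimum in Theorem \ref{unitary}, and the finiteness of $\dim\Omega$ in Theorem \ref{weak}. In particular, the equicontinuity assertion of Theorem \ref{old}(ii) is false under \eqref{scalarB} alone.

Our proof of Theorem \ref{compr} does not use the factorization of \cite{MT}. We first obtain approximate compressions from a parametric form of Voiculescu's theorem, and then make them exact by a single real-analytic correction. The second step is modelled on Nash's short and free maps \cite{Nash54,Nash56}. For completeness of the bases we use the idea of \cite{MT19}: the $n$-th block captures a portion of a given vector proportional to its distance from the boundary. Theorem \ref{unitary} rests on a fixed point argument, and Theorem \ref{weak} on Michael's selection theorem.

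\section{Notation and conventions}

All Hilbert spaces are complex, separable and non-zero, and $\dim H=\infty$. We write $L_s(K)$ for the real Banach space of selfadjoint operators on $K$. Operations on tuples, such as $X^*AY$ or $\varphi(A)$, act entrywise. For $A\in L_s(H)^m$ put $A_0=I$ and $\wh A=(A_0,A_1,\dots,A_m)$. Thus $V^*\wh AV=\wh D$ says that $V$ is an isometry and $V^*AV=D$. We set
\[
\gamma(A,D)=\frac{\delta(A,D)}{8\|\wh A\|}.
\]
The standard basis of $\mathbb R^m$ is $u_1,\dots,u_m$. Relations between functions on $\Omega$ are understood pointwise.

Membership in $\cR$ is a local property. It is preserved by forming finite tuples of maps and by composing with real-analytic maps between open subsets of real Banach spaces. We use this without comment. We also use Dugundji's theorem \cite{Dug}: a continuous Banach-valued map on a closed subset of a metric space extends continuously, with values in the convex hull of its range.

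\section{Preliminaries}

The only further property of $\cR$ that we need is a classical approximation result, essentially due to Whitney.

\begin{lemma}\label{dense}
Let $f$ be a continuous Banach-valued map on $\Omega$, and let $\e:\Omega\to(0,\infty)$ be continuous. Then $\|f-g\|<\e$ for some $g$ of class $\cR$.
\end{lemma}

\begin{proof}
On a metric space use a locally Lipschitz partition of unity. Otherwise embed $\Omega$ as a closed submanifold of $\mathbb R^N$ (see \cite{Grauert} for $r=\omega$) and extend $f$ to $\mathbb R^N$. Suppose first that $\e\equiv1$. Write $f=\sum_{k\ge0}f_k$, with $f_k$ continuous and supported in $k-1\le|x|\le k+1$. Let $g_k$ be the convolution of $f_k$ with a Gaussian so narrow that $\|g_k-f_k\|<2^{-k-2}$ on $\mathbb R^N$ and, for $k\ge2$, the entire extension of $g_k$ is bounded by $2^{-k}$ on the complex ball $|z|\le(k-2)/2$. The latter is possible since $\Re\sum_j(z_j-x_j)^2\ge k-1$ for such $z$ and $x$ in the support of $f_k$. Then $g=\sum g_k$ is entire and $\|f-g\|<1$.

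In general, apply this to $\log\e-1$ and exponentiate to get $h$ of class $\cR$ with $0<h<\e$. Then approximate $f/h$ within $1$ and multiply by $h$.
\end{proof}

We shall use two standard facts; see \cite{Voi}, \cite{Arveson} or \cite[Chapter II]{Davidson}.

\begin{theorem}\label{voi}
\begin{itemize}
\item[(a)] (Voiculescu) Let $\mathfrak A\subset L(H)$ be a separable unital $C^*$-algebra, and let $\varphi:\mathfrak A\to L(K)$ be a u.c.p.\ map vanishing on the compact operators in $\mathfrak A$. There are isometries $R_k:K\to H$ such that, for each $T\in\mathfrak A$, the operators $R_k^*TR_k-\varphi(T)$ are compact and tend to $0$ in norm.
\item[(b)] (Arveson) For every finite set $\mathcal F\subset L(K)$ and $\e>0$ there are compact positive operators $C_k$ with $\sum_kC_k^2=I$ strongly and $\|T-\sum_kC_kTC_k\|<\e$ for $T\in\mathcal F$.
\end{itemize}
\end{theorem}

The singular u.c.p.\ maps form a convex set, compact in the pointwise weak operator topology. Hence $W_e^K(A)$ is a closed convex subset of the ball of radius $\|A\|$, and $\delta(A,D)\le\|A\|$. Direct sums and compressions of elements of essential matricial ranges of $A$ are again such elements. In particular,
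\begin{equation}\label{centre}
\delta(A,\langle De,e\rangle)\ge\delta(A,D),\qquad e\in K,\ \|e\|=1.
\end{equation}
Part (d) of the next lemma is a matricial version of \cite[Lemma 6.1]{MT}.

\begin{lemma}\label{range}
\begin{itemize}
\item[(a)] $|\delta(A,D)-\delta(A',D')|\le\|A-A'\|+\|D-D'\|$.
\item[(b)] If $\inf_n\delta(A,D_n)>0$, then $\delta(A,\bigoplus_nD_n)>0$.
\item[(c)] If $G\in L(H)$ is an isometry, then $W_e^K(G^*AG)\subset W_e^K(A)$. Equality holds if $\ran G$ has finite codimension.
\item[(d)] If $\mathcal A\subset L_s(H)^m$ is separable, then there is a decomposition $H=\bigoplus_{n\ge1}M_n$, $\dim M_n=\infty$, such that equality holds in {\rm(c)} for all $A\in\mathcal A$ and all $K$ whenever $\ran G$ contains some $M_n$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We may assume that $D=D'$ and $\eta:=\|A-A'\|<\delta(A,D)$. For each functional $f$ of norm one,
\[
f(D)+\delta(A,D)\le\sup f(W_e^K(A))\le\sup f(W_e^K(A'))+\eta.
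\]
So $\delta(A',D)\ge\delta(A,D)-\eta$ by the Hahn--Banach theorem. Now use symmetry.

(b) Let $r$ be the infimum, let $D=\bigoplus D_n$ act on $K$, and put $c=\langle D_1e,e\rangle$ for a unit vector $e$. By \eqref{centre} there are singular states with $\psi_{j,\pm}(A)=c\pm ru_j$. If $E\in L_s(K)^m$ and $\|E\|\le r/m$, then
\[
T\mapsto\frac1{2m}\sum_{j,\pm}\psi_{j,\pm}(T)\Bigl(I\pm\frac mrE_j\Bigr)
\]
is a singular u.c.p.\ map taking $A$ to $cI+E$. Thus $cI\in\Int W_e^K(A)$. For $\eta=r/(2\|A\|)$ we have $D':=D+\eta(D-cI)\in W_e^K(A)$, as one checks block by block. By convexity, $D=(D'+\eta cI)/(1+\eta)$ is an interior point.

(c) Compose with $T\mapsto G^*TG$ and, for the converse, with $T\mapsto GTG^*$.

(d) Let $\mathfrak A$ be the $C^*$-algebra generated by $I$, the ideal $\mathcal K$ of compact operators and the entries of the tuples in $\mathcal A$. Let $\pi$ be a unital representation of $\mathfrak A$ on $H$ of infinite multiplicity, with kernel $\mathcal K$. Theorem \ref{voi}(a), applied to $\pi\oplus\pi\oplus\cdots$, gives isometries $S_n$ with mutually orthogonal ranges $M_n$ such that $S_n^*TS_n-\pi(T)\in\mathcal K$ for $T\in\mathfrak A$. Since $\pi(\mathfrak A)\cap\mathcal K=\{0\}$, the map $\pi$ embeds $\mathfrak A/\mathcal K$ in the Calkin algebra. By Arveson's extension theorem, each singular u.c.p.\ map therefore agrees on $\mathfrak A$ with $\psi\circ\pi$ for some singular u.c.p.\ map $\psi$. Hence $W_e^K(A)\subset W_e^K(S_n^*AS_n)$. If $M_n\subset\ran G$, the last set lies in $W_e^K(G^*AG)$, by (c) for the isometry $G^*S_n$. Finally, enlarge $M_1$ so that the $M_n$ span $H$.
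\end{proof}

\begin{remark}\label{optimal}
Suppose that $D$ can be obtained by compressing $A$ inside every subspace of finite codimension. Choose isometries with $V_k^*AV_k=D$ and $\ran V_k$ orthogonal to the first $k$ vectors of a fixed basis. Any cluster point of the maps $T\mapsto V_k^*TV_k$ is singular, so $D\in W_e^K(A)$. Together with Bourin's theorem this gives \eqref{disc}. In view of Theorem \ref{compr} and Lemma \ref{range}(c), it also shows that $\Int W_e^K(A)$ is the largest open set of tuples with this property.
\end{remark}

\section{Regular compressions of operator functions}

This section contains the proof of Theorem \ref{compr}, in a stronger form suited to induction. We shall glue local approximate compressions. As $K$ may be infinite-dimensional, each of them has to leave room for the others. The first lemma provides this room.

\begin{lemma}\label{thin}
Let $\varphi:L(H)\to L(K)$ be a singular u.c.p.\ map, $\mu$ a singular positive functional on $L(H)$, $\mathcal F\subset L(H)$ a finite set, and $\e>0$. Then there is an isometry $V:K\to H$ with $\mu(VV^*)=0$ and $\|V^*TV-\varphi(T)\|<\e$ for $T\in\mathcal F$.
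\end{lemma}

\begin{proof}
By Theorem \ref{voi}(a) there is an isometry $R:\ell^2(\mathbb N,K)\to H$ such that $R^*TR$ is within $\e/2$ of $\varphi(T)\oplus\varphi(T)\oplus\cdots$ for $T\in\mathcal F$. Take $C_k$ from Theorem \ref{voi}(b) for $\varphi(\mathcal F)$ and $\e/2$. For an infinite set $\alpha=\{\alpha_1<\alpha_2<\cdots\}\subset\mathbb N$, let $S_\alpha\xi\in\ell^2(\mathbb N,K)$ have the entry $C_k\xi$ in position $\alpha_k$, and zeros elsewhere. Each $V_\alpha=RS_\alpha$ is an isometry satisfying the required estimate.

Let $\alpha$ run through an uncountable family of infinite sets with finite pairwise intersections. Then $V_\alpha^*V_\beta$ is compact for $\alpha\ne\beta$, so the projections $V_\alpha V_\alpha^*$ are mutually orthogonal in the Calkin algebra. Hence $\sum_\alpha\mu(V_\alpha V_\alpha^*)\le\mu(I)$, and some term vanishes.
\end{proof}

The next lemma applies Milnor's well-known refinement of a partition of unity twice.

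\begin{lemma}\label{partition}
For each $s\in\Omega$ let $O_s$ be an open neighbourhood of $s$. There are a partially ordered set $\Sigma$, non-empty finite sets $N_\sigma\subset\Omega$, and a locally finite family of continuous functions $f_\sigma\ge0$, $\sigma\in\Sigma$, with $\sum f_\sigma^2=1$, such that
\begin{itemize}
\item[(i)] for each $\sigma$ there are only finitely many $\tau\le\sigma$, and $N_\sigma\subset N_\tau$ for all of them;
\item[(ii)] for each $t$ the set $\{\sigma:f_\sigma(t)>0\}$ is a chain, and $t\in O_s$ whenever $f_\sigma(t)>0$ and $s\in N_\sigma$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $(g_i)$ be a locally finite family of non-negative continuous functions without common zeros. For a non-empty finite set $a$ of indices put
\[
g'_a=\bigl(\min_{i\in a}g_i-\sup_{i\notin a}g_i\bigr)_+,\qquad\text{where }\sup\emptyset=0.
\]
Then $(g'_a)$ is a family of the same kind. The sets $a$ with $g'_a(t)>0$ are nested and contained in $\{i:g_i(t)>0\}$.

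Start with a locally finite partition of unity $(g_s)$ subordinate to $(O_s)$, and perform this operation twice to get $(g''_\sigma)$. Then $g''_\sigma\equiv0$ unless $\sigma$ is a chain of finite subsets of $\Omega$. Let $\Sigma$ be the set of these finite chains, ordered by inclusion. Let $N_\sigma$ be the smallest member of $\sigma$, and put $f_\sigma=g''_\sigma\bigl(\sum_\tau(g''_\tau)^2\bigr)^{-1/2}$.
\end{proof}

\begin{proposition}\label{approx}
Let $A:\Omega\to L_s(H)^m$, $D:\Omega\to L_s(K)^m$ and $\e:\Omega\to(0,1]$ be continuous, with $D(t)\in W_e^K(A(t))$ for all $t$. Then there is a continuous $R:\Omega\to L(K,H)$ such that $\|R^*\wh AR-\wh D\|<\e$.
\end{proposition}

\begin{proof}
Put $\eta=\e/8$. For $s\in\Omega$ choose a singular u.c.p.\ map $\varphi_s$ with $\varphi_s(A(s))=D(s)$. Let $O_s$ be the set of $t$ such that
\[
\|A(t)-A(s)\|<\eta(t),\quad\|D(t)-D(s)\|<\eta(t),\quad\eta(s)<2\eta(t).
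\]
Apply Lemma \ref{partition} and pick $s_\sigma\in N_\sigma$. Let $p(\sigma)$ be the number of $\tau\le\sigma$, put $\e_\sigma=4^{-p(\sigma)}\eta(s_\sigma)$, and let $\mathcal F_\sigma$ consist of the entries of the tuples $\wh A(s)$, $s\in N_\sigma$. By induction on $p(\sigma)$ we find isometries $V_\sigma:K\to H$ such that
\begin{itemize}
\item[(1)] $\varphi_s(TV_\sigma V_\sigma^*T)=0$ for $s\in N_\sigma$ and $T\in\mathcal F_\sigma$;
\item[(2)] $\|V_\sigma^*A(s_\sigma)V_\sigma-D(s_\sigma)\|<\e_\sigma$;
\item[(3)] $\|V_\tau^*TV_\sigma\|<\e_\sigma$ for $\tau<\sigma$ and $T\in\mathcal F_\tau$.
\end{itemize}
To do so, fix a faithful state $\nu$ on $L(K)$. Apply Lemma \ref{thin}, with tolerance $\e_\sigma^2$, to the map $\varphi_{s_\sigma}$, the functional
\[
\mu(B)=\sum_{s\in N_\sigma}\sum_{T\in\mathcal F_\sigma}\nu(\varphi_s(TBT)),
\]
and the finite set formed by the entries of $A(s_\sigma)$ and the operators $TV_\tau V_\tau^*T$, $\tau<\sigma$, $T\in\mathcal F_\tau$. This gives (1) and (2). It also gives (3), because $s_\sigma\in N_\tau$ and so $\varphi_{s_\sigma}(TV_\tau V_\tau^*T)=0$.

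Set $R(t)=\sum_\sigma f_\sigma(t)V_\sigma$. Fix $t$, write $\eta=\eta(t)$, and let $\sigma_1<\dots<\sigma_p$ be the indices with $f_\sigma(t)>0$. Then $\e_{\sigma_q}\le2\cdot4^{-q}\eta$. Take $s\in N_{\sigma_p}$, so that $s\in N_{\sigma_q}$ for all $q$. By (2),
\[
\|V_{\sigma_q}^*\wh A(s)V_{\sigma_q}-\wh D(t)\|\le2\eta+\eta/2+\eta.
\]
By (3), the cross terms in $R(t)^*\wh A(s)R(t)$ have total norm at most $\sum_q2(q-1)\e_{\sigma_q}\le4\eta/9$. Hence $\|R(t)^*\wh A(s)R(t)-\wh D(t)\|\le4\eta$, and in particular $\|R(t)\|^2\le2$. Replacing $A(s)$ by $A(t)$ adds at most $2\eta$.
\end{proof}

We turn to the correction. For $X\in L(K,H)$ define $\Pi(A,X):K^{m+1}\to H$ and its lower bound by
\[
\Pi(A,X)(\xi_0,\dots,\xi_m)=\sum_{j=0}^mA_jX\xi_j,\qquad\kappa(A,X)=\inf_{\|\xi\|=1}\|\Pi(A,X)\xi\|.
\]
The function $\kappa$ is locally Lipschitz. The condition $\kappa>0$ plays the role of Nash's freeness.

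\begin{lemma}\label{correct}
On the open set of triples $(A,D,X)$ satisfying
\[
\|X^*\wh AX-\wh D\|<\rho(A,X):=\frac{\kappa(A,X)^2}{2(m+1)\|\wh A\|}
\]
there is a real-analytic map $\Phi$ such that $V=\Phi(A,D,X)$ satisfies $V^*\wh AV=\wh D$. With $\lambda=\sqrt{m+1}/\kappa(A,X)$, one has $\|V-X\|\le\lambda\|X^*\wh AX-\wh D\|$, and $\Phi$ is $\lambda$-Lipschitz in $D$.
\end{lemma}

\begin{proof}
Write $\Pi=\Pi(A,X)$. Regard $Z\in L_s(K)^{m+1}$ as a column $K\to K^{m+1}$, and put $\Gamma Z=\Pi(\Pi^*\Pi)^{-1}Z\in L(K,H)$. Then $X^*\wh A\,\Gamma Z=Z$ and $\|\Gamma Z\|\le\lambda\|Z\|$. So $V=X+\Gamma Z$ satisfies $V^*\wh AV=\wh D$ if and only if
\[
Z=\tfrac12\bigl(E-(\Gamma Z)^*\wh A\,\Gamma Z\bigr),\qquad E:=\wh D-X^*\wh AX.
\]
Since $\lambda^2\|\wh A\|\rho=1/2$, on the ball $\|Z\|\le\rho$ the right-hand side is $\frac12$-Lipschitz in $Z$ and has norm at most $\|E\|/2+\|Z\|/4<\rho$. Hence it has a unique fixed point there. This point satisfies $\|Z\|\le\|E\|$ and is $1$-Lipschitz in $E$. By uniqueness and the analytic implicit function theorem, it is real-analytic in $(A,D,X)$.
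\end{proof}

The next statement is the key step. It completes a given compact piece $Y$ to an exact compression.

\begin{proposition}\label{key}
Let $A$ and $D$ be as in Theorem \ref{compr}. Let $\e,\theta:\Omega\to(0,1]$ and $Y:\Omega\to L(K,H)$ be continuous. Suppose that the values of $Y$ are compact and
\begin{equation}\label{short}
\|Y^*\wh AY-(1-\theta)\wh D\|\le\theta\,\gamma(A,D).
\end{equation}
Then there is an isometry-valued $W:\Omega\to L(K\oplus H,H)$ of class $\cR$ such that $\kappa(A,W)>0$, and $V=W|_K$ satisfies
\[
V^*AV=D,\qquad\|Y^*(V-Y)\|<\e.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: the remainder.} Let $\gamma=\gamma(A,D)\le1/8$ and $B=\theta^{-1}(\wh D-Y^*\wh AY)$. By \eqref{short}, $\|B-\wh D\|\le\gamma$. Hence $C=(I-Y^*Y)^{1/2}=(\theta B_0)^{1/2}$ is well defined and invertible, and $\|B_0^{-1/2}-I\|\le\gamma$. The tuple $D'=C^{-1}(D-Y^*AY)C^{-1}$ has entries $B_0^{-1/2}B_jB_0^{-1/2}$, so
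\[
\|D'-D\|\le(1+\gamma)^2\gamma+(2\gamma+\gamma^2)\|A\|\le4\gamma\|\wh A\|=\delta(A,D)/2.
\]
Fix a unit vector $e\in K$ and put $c=\langle De,e\rangle$. Replace $K,D,D',C$ by $K\oplus H$, $D\oplus cI$, $D'\oplus cI$, $C\oplus I$, and extend $Y$ by zero. The new $D$ is of class $\cR$, and
\begin{equation}\label{rem}
\wh D=Y^*\wh AY+C\wh{D'}C.
\end{equation}
By \eqref{centre} and Lemma \ref{range}(a),(b), the function $r=\delta(A,D')$ is positive and continuous.

\emph{Step 2: a model.} Put $Q=\bigoplus_{j,\pm}(D'\pm ru_jI)\in W_e^{K^{2m}}(A)$, and define $\Delta:K\to K^{2m}$ by $\Delta\xi=(2m)^{-1/2}(\xi,\dots,\xi)$. Then $\Delta^*\wh Q\Delta=\wh{D'}$. The components of $\Pi(Q,\Delta C)\xi$ are
\[
(2m)^{-1/2}\Bigl(\sum_{l=0}^mD'_lC\xi_l\pm rC\xi_j\Bigr),\qquad1\le j\le m.
\]
From them one recovers boundedly first $\xi_1,\dots,\xi_m$ and then $\xi_0$. Thus $\kappa_0=\kappa(Q,\Delta C)$ is a positive continuous function.

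\emph{Step 3: approximation and correction.} Let $\eta:\Omega\to(0,1]$ be continuous. We write $O(\eta)$ for a term bounded in norm by $\eta$ times a continuous function independent of $\eta$. The operator $F=\sum_{j=0}^mA_jYY^*A_j$ is compact, so $(Q,0)$ lies in the essential matricial range of $(A,F)$. Proposition \ref{approx}, with tolerance $\eta^2$, gives a continuous $R$ with
\[
\|R\|\le2,\qquad R^*\wh AR=\wh Q+O(\eta),\qquad R^*\wh AY=O(\eta).
\]
By Lemma \ref{dense}, choose $X$ of class $\cR$ with $\|X-Y-R\Delta C\|<\eta$. Using \eqref{rem}, we get
\begin{gather*}
X^*\wh AX=\wh D+O(\eta),\qquad Y^*(X-Y)=O(\eta),\\
R^*\Pi(A,X)=\Pi(Q,\Delta C)+O(\eta).
\end{gather*}
If the function $\eta$ is small enough, then $\kappa(A,X)\ge\kappa_0/3$, and $W=\Phi(A,D,X)$ is defined and equals $X+O(\eta)$. It is of class $\cR$ and satisfies $W^*\wh AW=\wh D$. For small $\eta$ we also have $\kappa(A,W)>0$ and $\|Y^*(W-Y)\|<\e$. Restricting to the original space $K$ finishes the proof.
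\end{proof}

\begin{proof}[Proof of Theorem \ref{compr}]
Apply Proposition \ref{key} with $Y=0$ and $\theta=1$.
\end{proof}

The extra summand $H$ in Proposition \ref{key} allows us to extend $V$ to a unitary by the usual absorption trick. Fix a unitary $J_0:K\oplus H\to H$. For $W\in L(K\oplus H,H)$ set
\[
\Theta(W)(\xi\oplus h)=W(\xi\oplus J_0W^*h)+(I-WW^*)h.
\]
If $W$ is an isometry, then $h\mapsto(J_0W^*h,(I-WW^*)h)$ is a unitary map of $H$ onto $H\oplus(\ran W)^\perp$. Therefore $\Theta(W):K\oplus H\to H$ is unitary, and it agrees with $W$ on $K$. The map $\Theta$ is a real polynomial, and it is $5$-Lipschitz on the set of isometries.

\section{Diagonals of operator functions}\label{diag}

We now apply Proposition \ref{key} repeatedly. The vector to be captured at the $n$-th step depends on $t$ through the $n$-th partial sum of the series in \eqref{B}. This is why pointwise divergence is enough.

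\begin{proof}[Proof of Theorem \ref{main}]
If all $K_n$ are finite-dimensional, put $H_n=H$. Otherwise apply Lemma \ref{range}(d) to $A(\Omega)$ and put $H_n=M_1\oplus\dots\oplus M_n$. Fix unit vectors $e_n\in K_n$ and a countable dense subset $\mathcal Y$ of the unit ball of $H$. Choose a continuous curve $y$ from $[0,\infty)$ to this ball which takes each value in $\mathcal Y$ on arbitrarily long intervals. Define continuous functions on $\Omega$ by
\[
\gamma_n=\gamma(A,D_n),\qquad\tau_n=(\gamma_n/\|\wh A\|)^{1/2},\qquad s_n=\tau_1^2+\dots+\tau_n^2.
\]
Then $0<\tau_n\le1$, and $s_n\to\infty$ pointwise by \eqref{B}.

Together with the $V_n$ we construct isometry-valued $G_n:\Omega\to L(H)$ of class $\cR$ such that $\ran V_n\subset H_n$ and
\begin{equation}\label{Gn}
\ran G_n=H_n\ominus\bigoplus_{k<n}\ran V_k.
\end{equation}
Let $G_1$ be a constant isometry onto $H_1$. Given $G_n$, put $A^{(n)}=G_n^*AG_n$. The range of $G_n$ has finite codimension or contains $M_n$. By Lemma \ref{range}(c),(d), $\delta(A^{(n)},D_n)=\delta(A,D_n)$, and so $\gamma(A^{(n)},D_n)\ge\gamma_n$. Set
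\begin{equation}\label{Yn}
y_n=G_n^*y(s_n),\qquad Y_n\xi=\tau_n\langle\xi,e_n\rangle y_n,\quad\xi\in K_n.
\end{equation}
Then $\|Y_n^*\wh{A^{(n)}}Y_n\|\le\tau_n^2\|\wh A\|=\gamma_n$. Hence Proposition \ref{key} applies to $A^{(n)}$, $D_n$ and $Y_n$, with $\theta=1$ and $\e=\tau_n^2/n$. Let $W$ and $V$ be the resulting functions, and put $V_n=G_nV$. Then $V_n$ is of class $\cR$, $V_n^*\wh AV_n=\wh{D_n}$, and $\ran V_n\subset\ran G_n$.

The isometry $G_n'=G_n\Theta(W)|_H$ has range $\ran G_n\ominus\ran V_n$. In the finite-dimensional case let $G_{n+1}=G_n'$. In the other case identify $H$ with $H\oplus M_{n+1}$ by a fixed unitary, and let $G_{n+1}(h\oplus h')=G_n'h+h'$. This completes the induction.

It remains to show that the ranges of the $V_n$ span $H$. We have
\[
\bigl\|\tau_nV^*y_n-\tau_n^2\|y_n\|^2e_n\bigr\|=\|(V-Y_n)^*Y_ne_n\|<\tau_n^2/n,
\]
and therefore
\begin{equation}\label{gain}
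\|V_n^*y(s_n)\|\ge\tau_n\bigl(\|G_n^*y(s_n)\|^2-1/n\bigr).
\end{equation}
Fix $t$, and let $P$ be the projection onto the orthogonal complement of all $\ran V_n(t)$. By \eqref{Gn}, $G_nG_n^*\to P$ strongly at $t$. Suppose that $Pu\ne0$ for some $u\in\mathcal Y$, and let $N=\{n:y(s_n(t))=u\}$. By \eqref{gain}, $\|V_n^*u\|^2\ge\tau_n^2\|Pu\|^4/4$ for all large $n\in N$. The sequence $s_n(t)$ tends to infinity by steps $\tau_n^2\le1$. So an interval of length $l$ on which $y=u$ contributes at least $l-1$ to $\sum_{n\in N}\tau_n^2$. This sum therefore diverges, contradicting Bessel's inequality. Hence $P=0$.
\end{proof}

\section{Diagonals realized by regular unitary functions}

For Theorem \ref{unitary} we compress $A$ to all of $D$ at once, and then spread the unused part of $H$ thinly over the blocks. The next lemma does the spreading. Let $K=\bigoplus_{n=1}^\infty K_n$, and let $\iota:K\to K\oplus H$ be the inclusion.

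\begin{lemma}\label{spread}
For every continuous $\e:\Omega\to(0,1]$ there is a unitary-valued $J:\Omega\to L(K,K\oplus H)$ of class $\cR$ such that $\|(J-\iota)|_{K_n}\|\le\e$ for all $n$.
\end{lemma}

\begin{proof}
Pick unit vectors $e_n\in K_n$. Identify their closed span with $L^2(0,1)$ so that they become the exponentials $e^{2\pi ijx}$, $j\in\mathbb Z$. Let $Q_k$ be the projection of $K$ onto $L^2(0,1/k)$. Then $\|Q_k|_{K_n}\|=k^{-1/2}$ for all $n$. Let $\mathcal J_k$ be the set of unitaries $K\to K\oplus H$ which agree with $\iota$ on $\ker Q_k$. They correspond to the unitaries $\ran Q_k\to\ran Q_k\oplus H$, so $\mathcal J_k$ is non-empty and path connected in norm. Also $\mathcal J_{k+1}\subset\mathcal J_k$, and $\|(J-\iota)|_{K_n}\|\le2k^{-1/2}$ for $J\in\mathcal J_k$.

Choose a norm continuous path $(J_s)_{s\ge1}$ with $J_s\in\mathcal J_{\lfloor s\rfloor}$, and put $s(t)=1+16/\e(t)^2$. By Lemma \ref{dense} there is $X$ of class $\cR$ with $\|X(t)-J_{s(t)}\|<\e(t)/4$. Then $J=X(X^*X)^{-1/2}$ is unitary-valued, of class $\cR$, and within $\e/4$ of $X$.
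\end{proof}

\begin{proof}[Proof of Theorem \ref{unitary}]
By Lemma \ref{range}(b), $\delta(A,D)>0$. Take $W$ from Proposition \ref{key} with $Y=0$ and $\theta=1$. Let $\rho$ and $\lambda$ be the continuous functions given by Lemma \ref{correct} for $X=W$. Let $\mathcal D\subset L_s(K)^m$ be the Banach space of block diagonal tuples, and let $\mathcal E:L_s(K)^m\to\mathcal D$ take the block diagonal. For $T\in\mathcal D$ with $\|T\|<\rho$ put
\[
U_T=\Theta\bigl(\Phi(A,\ W^*AW+(T\oplus0),\ W)\bigr),\qquad B(T)=U_T^*AU_T.
\]
Then $U_T:K\oplus H\to H$ is unitary, $\iota^*B(T)\iota=D+T$ and $\|B(T)\|=\|A\|$. Moreover, $B$ is Lipschitz in $T$ with constant $10\lambda\|A\|$.

Choose a continuous $\e:\Omega\to(0,1]$ with $2\e\|A\|<\rho/2$ and $20\e\lambda\|A\|\le1/2$, and take $J$ from Lemma \ref{spread}. The linear map $\Lambda(B)=\mathcal E(J^*BJ-\iota^*B\iota)$ has norm at most $2\e$. So for each $t$ the map $T\mapsto-\Lambda(B(T))$ is a $\frac12$-contraction of the ball $\|T\|\le\rho(t)/2$ into its interior. Let $T(t)$ be its unique fixed point.

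The equation $T+\Lambda(B(T))=0$ is real-analytic in $(T,A,W,J)$, and its derivative in $T$ is invertible at the fixed point. By the implicit function theorem and uniqueness, $T(t)$ is locally a real-analytic function of $(A(t),W(t),J(t))$. Hence $T$ and the unitary-valued function $U=U_TJ$ are of class $\cR$. Finally,
\[
\mathcal E(U^*AU)=D+T+\Lambda(B(T))=D.\qedhere
\]
\end{proof}

\section{Diagonals of weakly continuous functions}

In this section all $K_n$ are finite-dimensional. We begin with a relative form of Theorem \ref{main}.

\begin{lemma}\label{relative}
Let $A$ and $D_n$ be norm continuous on a metric space $\Omega$ and satisfy \eqref{B}. Let $h:\Omega\to[0,\infty)$ and $X_n:\Omega\to L(K_n,H)$ be continuous, with $\|X_n\|\le2$. Suppose that $(X_n)$ is a realization at each point of $\Omega_0=h^{-1}(0)$. Then there is a continuous realization $(V_n)$ on $\Omega$, equal to $(X_n)$ on $\Omega_0$, such that $\|V_n-X_n'\|\le4\theta_n^{1/2}$, where
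\[
X_n'=\Bigl(I-\sum_{k<n}V_kV_k^*\Bigr)X_n,\qquad
\theta_n=\min\Bigl\{1,\ nh+\frac{\|X_n'^*\wh AX_n'-\wh{D_n}\|}{\gamma(A,D_n)}\Bigr\}.
\]
\end{lemma}

\begin{proof}
Put $V_n=X_n$ on $\Omega_0$. On $\Omega\setminus\Omega_0$ run the construction of Section \ref{diag} with one change. Suppose that $V_1,\dots,V_{n-1}$ are continuous on $\Omega$. Then so are $X_n'$ and $\theta_n$, and $\theta_n$ vanishes exactly on $\Omega_0$. With $Y_n$ from \eqref{Yn}, apply Proposition \ref{key} to $A^{(n)}$ and $D_n$, taking $\theta=\theta_n$, $\e=\theta_n\tau_n^2/n$ and
\[
Y=(1-\theta_n)^{1/2}G_n^*X_n+\min\{1,(nh-1)_+\}\,Y_n.
\]
Where $\theta_n=1$ the first summand vanishes, so \eqref{short} holds as before. There the estimate $\|V_n-X_n'\|\le4$ is trivial.

Where $\theta_n<1$ the second summand vanishes and $G_nY=(1-\theta_n)^{1/2}X_n'$. So \eqref{short} follows from the definition of $\theta_n$. At such points $\|I-Y^*Y\|\le2\theta_n$, whence
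\[
\|V-Y\|^2=\|I-Y^*Y-2\Re Y^*(V-Y)\|\le4\theta_n
\]
and $\|V_n-X_n'\|\le2\theta_n^{1/2}+2\theta_n\le4\theta_n^{1/2}$. Since $X'_n=X_n$ on $\Omega_0$, this also shows that $V_n$ is continuous on $\Omega$.

For $t\notin\Omega_0$ and $n\ge2/h(t)$ we have $Y(t)=Y_n(t)$ and $\theta_n(t)=1$. Thus \eqref{gain} holds at $t$ for all large $n$, and completeness follows as before.
\end{proof}

Let $\cU$ be the set of unitaries $\bigoplus_nK_n\to H$ with the strong operator topology. It is completely metrizable, and convergence in $\cU$ means norm convergence on each $K_n$. From now on $A$ and $D_n$ are as in Theorem \ref{weak}, and $\cU(t)\subset\cU$ is the closed set of realizations at $t$. It is non-empty by Theorem \ref{main}.

Given $N$, write $K'=K_1\oplus\dots\oplus K_N$. For $X\in L(K',H)$, with restrictions $X_n=X|_{K_n}$, define the defect
\[
\operatorname{def}_t(X)=\max\Bigl\{\|X^*X-I\|,\ \max_{n\le N}\|X_n^*A(t)X_n-D_n(t)\|\Bigr\}.
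\]

\begin{lemma}\label{fill}
Fix $t\in\Omega$. Let $B_0$ be a closed, possibly empty, subset of a metric space $B$, and let $f:B_0\to\cU(t)$ be continuous.
\begin{itemize}
\item[(a)] The map $f$ extends to a continuous map $B\to\cU(t)$.
\item[(b)] For all $N$ and $\e>0$ there is $\eta=\eta(t,N,\e)>0$ with the following property. If $X:B\to L(K',H)$ is continuous, $X=f|_{K'}$ on $B_0$, and $\operatorname{def}_t(X)\le\eta$, then the extension can be chosen so that $\|f|_{K'}-X\|<\e$ on $B$.
\end{itemize}
\end{lemma}

\begin{proof}
Apply Lemma \ref{relative} on $B$ to the constant data $A(t),D_n(t)$, with $h=\min\{\eta,\dist(\cdot,B_0)\}$ and $0<\eta\le1$. Let $X_n$ be a Dugundji extension of $f|_{K_n}$ (zero if $B_0=\emptyset$), except that in (b) we take $X_n=X|_{K_n}$ for $n\le N$. This proves (a).

In (b) we have $\|V_k^*X_n\|\le\eta+2\|V_k-X_k\|$ for $k<n\le N$. By induction on $n\le N$, it follows that $\|X_n'-X_n\|$, $\theta_n$ and $\|V_n-X_n\|$ have bounds which depend only on $t,n,\eta$ and tend to $0$ with $\eta$.
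\end{proof}

We recall Michael's theorem \cite[Theorem 1.2]{Michael}. Let $\Omega$ be a metric space with $\dim\Omega\le d+1$. Let $F$ be a lower semicontinuous map from $\Omega$ to the non-empty closed subsets of a complete metric space. Assume that all $F(t)$ are $d$-connected. Assume also that they are equi-$LC^d$: each neighbourhood $O$ of a point of $\bigcup_tF(t)$ contains a neighbourhood $O'$ of that point such that, for all $t$ and $p\le d$, every map $\mathbb S^p\to F(t)\cap O'$ is null-homotopic in $F(t)\cap O$. Then every continuous selection of $F$ on a closed, possibly empty, subset extends to a continuous selection on $\Omega$.

\begin{proof}[Proof of Theorem \ref{weak}]
Let $d=\dim\Omega$. We apply Michael's theorem to the sets $F(t)=\{t\}\times\cU(t)$ in the product of the completion of $\Omega$ with $\cU$. They are $d$-connected by Lemma \ref{fill}(a). Fix $t_0\in\Omega$, $U_0\in\cU(t_0)$, $N\in\mathbb N$ and $\e\in(0,1)$, and put $V_0=U_0|_{K'}$. Lower semicontinuity and the equi-$LC^d$ property follow once we find $\beta>0$ and a neighbourhood $O$ of $t_0$ such that, for all $t\in O$,
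\begin{itemize}
\item[(i)] some $U\in\cU(t)$ satisfies $\|U|_{K'}-V_0\|<\e$;
\item[(ii)] for $p\le d$, each continuous $f:\mathbb S^p\to\cU(t)$ with $\|f|_{K'}-V_0\|<\beta$ extends to a map of the ball into $\cU(t)$ with $\|f|_{K'}-V_0\|<\e$.
\end{itemize}

\emph{Step 1: continuity in finite dimensions.} By the uniform boundedness principle, $A$ is bounded on convergent sequences, hence locally bounded. So for operators $X,X'$ with fixed finite-dimensional domains, $X'^*\wh A(t)X$ is continuous in $(t,X,X')$. Moreover, $\kappa(A(t),X)$ is lower semicontinuous in $(t,X)$. Indeed, it is the supremum of the lower bounds of $P\,\Pi(A(t),X)$ over all finite rank projections $P$.

\emph{Step 2: a family of exact solutions.} Put $q=(m+1)(\dim K')^2$, $k=q+d+1$ and $D=D_1\oplus\dots\oplus D_N$. Use Lemma \ref{range}(b),(c) and Proposition \ref{key} over a single point. They give an isometry $R:\mathbb C^k\otimes K'\to H$ with
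\[
R^*A(t_0)R=I\otimes D(t_0),\qquad\kappa(A(t_0),R)>0,
\]
whose range is orthogonal to the ranges of all $A_i(t_0)A_j(t_0)V_0$, $0\le i,j\le m$. By Step 1 and Lemma \ref{correct}, $R_t=\Phi(A(t),I\otimes D(t),R)$ is defined for $t$ near $t_0$ and tends to $R=R_{t_0}$ as $t\to t_0$.

Let $\tau=\e/8$. For $z\in\mathbb C^k$ with $|z|\le\tau$ and $X\in L(K',H)$, set
\[
R_t(z)\xi=R_t(z\otimes\xi),\qquad X_z=(1-|z|^2)^{1/2}X+R_t(z).
\]
Since $R_t(z)^*\wh A(t)R_t(z)=|z|^2\wh D(t)$, we have
\begin{equation}\label{defect}
\operatorname{def}_t(X_z)\le\operatorname{def}_t(X)+2\|X^*\wh A(t)R_t(z)\|.
\end{equation}
At $(t,X)=(t_0,V_0)$ the right-hand side vanishes. There we also have $\kappa(A(t_0),X_z)\ge|z|\kappa(A(t_0),R)$, because $\Pi(A(t_0),V_0)$ and $\Pi(A(t_0),R)$ have orthogonal ranges.

Let $T$ be the tuple obtained from $X_z^*A(t)X_z$ by replacing its diagonal blocks by $D_1(t),\dots,D_N(t)$. Then $\|X_z^*\wh A(t)X_z-\wh T\|=\operatorname{def}_t(X_z)$. By Step 1, Lemma \ref{correct} and the compactness of the sphere $|z|=\tau$, there are $O$, $\beta\le\e/8$ and $C$ with the following property. For $t\in O$, $\|X-V_0\|\le\beta$ and $|z|=\tau$, the operator $\Psi_t(X,z)=\Phi(A(t),T,X_z)$ is defined, and
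\[
\|\Psi_t(X,z)-X_z\|\le C\operatorname{def}_t(X_z)\le\e/8.
\]
The map $\Psi_t$ is continuous and its values have zero defect. They lie within $\e/2$ of $V_0$, as do all $X_z$ with $\|X-V_0\|\le\beta$ and $|z|\le\tau$. Now (i) follows from Lemma \ref{fill}(b) for a one-point space $B$, with $\e/2$ in place of $\e$.

\emph{Step 3: contraction of spheres.} Fix $t\in O$ and $f$ as in (ii). Put $g=f|_{K'}$, and let $\eta>0$. For $s\in\mathbb S^p$ consider the linear map
\[
\ell(s):\mathbb C^k\to L(K')^{m+1}\cong\mathbb C^q,\qquad\ell(s)z=g(s)^*\wh A(t)R_t(z).
\]
The non-surjective $q\times k$ matrices form a finite union of manifolds of real codimension at least $2(k-q+1)>p$. So $\ell$ is a uniform limit of continuous families of surjections. The kernels of such a family form a vector bundle of real rank $2(k-q)>p$ over $\mathbb S^p$, which has a nowhere vanishing section. Hence there is a continuous $z:\mathbb S^p\to\mathbb C^k$ with $|z(s)|=\tau$ and $\|\ell(s)z(s)\|<\eta$.

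We contract $g$ in three stages. First follow $g(s)_{uz(s)}$, $0\le u\le1$; by \eqref{defect} the defect stays below $2\eta$. Next follow the segment from $g(s)_{z(s)}$ to $\Psi_t(g(s),z(s))$. Its length is at most $2C\eta$, so the defect is $O(\eta)$. Finally, $(g,z)$ is null-homotopic in $\{\|X-V_0\|\le\beta\}\times\{|z|=\tau\}$, since $p<2k-1$, and we compose a null-homotopy with $\Psi_t$.

This extends $g$ to the ball, with values within $\e/2$ of $V_0$ and with defect $O(\eta)$. As $t$ is fixed and $\eta$ is arbitrary, Lemma \ref{fill}(b) with $\e/2$ yields (ii).
\end{proof}

\section{Functions with selfadjoint values and sharpness}\label{self}

For a single selfadjoint operator ($m=1$) our assumptions become spectral conditions. Let $[a,b]=\conv\sigma_e(A)$ with $a<b$, and let $\psi_a,\psi_b$ be singular states taking the values $a,b$ at $A$. If $aI\le D\le bI$, then the singular u.c.p.\ map
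\[
T\mapsto\frac{\psi_a(T)(bI-D)+\psi_b(T)(D-aI)}{b-a}
\]
takes $A$ to $D$. Conversely, every element of $W_e^K(A)$ lies between $aI$ and $bI$. Hence
\[
\delta(A,D)=\dist\bigl(\sigma(D),\ \mathbb R\setminus\conv\sigma_e(A)\bigr).
\]
Thus Theorems \ref{compr}, \ref{main} and \ref{unitary} contain \cite[Theorems 7.5 and 7.6]{MT}. Selfadjoint functions also suffice to show that our hypotheses are sharp. Below, $P$ is a projection of infinite rank and infinite nullity.

\begin{example}[Divergence of the series]
No summable sequence $(d_n)\subset(0,1/2]$ is a diagonal of $P$, since $P$ has infinite trace. Here $\delta(P,d_n)=d_n$. So, as is well known, divergence in \eqref{B} cannot be relaxed even for constant data.
\end{example}

\begin{example}[Equicontinuity and boundary values]
On $H\oplus H\oplus H$, with coordinate projections $P_1,P_2,P_3$, let
\[
A(t)=tP_1-tP_2-2P_3,\qquad t\in[-1,1].
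\]
Then $W_e(A(t))=[-2,|t|]$. Take any sequence $(\delta_n)\subset(0,1]$ with $\inf_n\delta_n=0$, and put $d_n(t)=|t|-\delta_n$. These functions are $1$-Lipschitz, and $\delta(A(t),d_n(t))=\delta_n$. Let $v_n(t)$ be unit vectors with $\langle A(t)v_n(t),v_n(t)\rangle=d_n(t)$. For $t>0$ we have $tI-A(t)\ge2t(I-P_1)$ and $tI-A(-t)\ge2t(I-P_2)$. Hence
\[
\|(I-P_1)v_n(t)\|^2\le\frac{\delta_n}{2t},\qquad\|(I-P_2)v_n(-t)\|^2\le\frac{\delta_n}{2t}.
\]
So $\sup_n\|v_n(t)-v_n(-t)\|\ge\sqrt2$ for every $t>0$. No realization is equicontinuous, and therefore none is given by a norm continuous unitary function. The same estimates with $\delta_n=0$ show that the boundary value $d(t)=|t|$ is attained for each $t$, but not by a continuous unit vector. The argument applies equally to the non-selfadjoint function $(A(t)+iI)\oplus(A(t)-iI)$.
\end{example}

\begin{example}[Separability]
Let $\Omega\subset L_s(H)$ consist of the operators $P+sQ$, where $0\le s\le1$ and $Q\le P$ is a projection of infinite rank. Let $A$ be the identity map on $\Omega$, so that $W_e(A)=[0,\|A\|]$. Take $D_1=I/2$ on an infinite-dimensional space, and the scalars $D_n=\|A\|-1/n$ for $n\ge2$. Then \eqref{B} holds.

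Suppose that $(V_1,v_2,v_3,\dots)$ is a continuous realization, and let $V=V_1(P)$. Since $V^*PV=I/2$, the operator $Q=2PVV^*P\le P$ is a projection of infinite rank, and $\|V^*Qx\|^2=\|Qx\|^2/2$ for all $x$. For $A_s=P+sQ$ with $s>0$ we have $\|A_s\|I-A_s\ge s(I-Q)$. Hence $\|(I-Q)v_n(A_s)\|^2\le1/(ns)$, and $\|V^*v_n(A_s)\|\to1/\sqrt2$ as $n\to\infty$. But $V_1(A_s)^*v_n(A_s)=0$. So $\|V_1(A_s)-V\|\ge1/\sqrt2$ for all $s>0$, a contradiction. Thus a single infinite-dimensional block can make Theorem \ref{main} fail when $A(\Omega)$ is not separable.
\end{example}

\begin{example}[Dimension of the parameter space]
We use an idea of Dixmier and Douady \cite{DD}. Let $\Omega=(\mathbb{CP}^1)^{\mathbb N}$, a compact metrizable space. For $t=(t_k)\in\Omega$ let $A(t)$ be the projection of $\bigoplus_k\mathbb C^2$ onto the sum of the lines $t_k$. Then $A$ is strongly continuous and $W_e(A(t))=[0,1]$.

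Suppose that $\langle Av,v\rangle\equiv1/2$ for a continuous unit vector $v$. Then $Av$ is continuous and nowhere zero. By compactness, its first $N$ components have no common zero for some $N$. Fixing $t_k$ for $k>N$, we get a nowhere vanishing section of the sum of the $N$ tautological line bundles over $(\mathbb{CP}^1)^N$. This is impossible, because the Euler class of that bundle is non-zero. So Theorem \ref{weak} fails on $\Omega$ even for $d_n\equiv1/2$.
\end{example}

\end{document}
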